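\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\inj{\mathrm{inj}}
\def\Vol{\mathrm{Vol}}
\def\dvol{\,d\mathrm{vol}}
\def\cR{\mathcal{R}}
\def\e{\varepsilon}
\def\a{\alpha}

\begin{document}

\title[Ricci flow under small curvature concentration]
{A short proof of Ricci flow existence under small curvature concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we give a short proof of the theorem of Chan, Huang and Lee on
the existence of Ricci flow from complete manifolds with small curvature
concentration. We observe that if $|\Rm|\leq \a t^{-1}$ with $\a$ small, then an
explicit function comparable to $|\Rm|^{n/2}$ is a subsolution of the heat
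equation. The proof uses no exhaustion function, entropy monotonicity, Sobolev
inequality, Moser iteration or point picking. It also shows that, apart from the
smallness of the curvature, only Ahlfors regularity needs to be assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a complete connected manifold. The scaling invariant quantity
$\|\Rm\|_{L^{n/2}}$ is called the curvature concentration, and a non-collapsed
region on which it is small is expected to resemble Euclidean space. Under a
Ricci lower bound, Cheeger \cite{Cheeger} made this precise by elliptic methods.
A parabolic approach was developed by Chan, Chen and Lee \cite{CCL} for metrics
of bounded curvature. Chan, Huang and Lee then showed that the Ricci flow can be
started without a curvature bound. The purpose of this work is to give a simpler
proof of their theorem. Below, $\cR$ is the scalar curvature and $\bar\nu$ is
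the local entropy of Wang \cite{Wang}, recalled in Section~\ref{sec:exist}.

\begin{thm}[Chan--Huang--Lee {\cite[Theorem 1.1]{CHL}}]\label{main}
Given $n\geq4$ and $A,L,\tau,\lambda,v_0>0$, there are $C_0,\sigma,T>0$,
depending only on these numbers, with the following property. Let $(M^n,g_0)$ be
complete and non-compact, let $\e<\sigma$, and assume that for every $x\in M$,
\begin{enumerate}
\item[(i)] $\cR(g_0)\geq-\lambda$;
\item[(ii)] $\Vol_{g_0}B_{g_0}(x,2r)\leq L\,\Vol_{g_0}B_{g_0}(x,r)\leq Lv_0r^n$
for $r\leq1$;
\item[(iii)] $\bar\nu(B_{g_0}(x,1),g_0,\tau)\geq-A$;
\item[(iv)] $\|\Rm(g_0)\|_{L^{n/2}(B_{g_0}(x,1))}\leq\e$;
\item[(v)] $\liminf_{z\to\infty}\Ric(z)>-\infty$.
\end{enumerate}
Then $g_0$ is the initial metric of a complete Ricci flow $g(t)$, $t\in[0,T]$,
such that on $M\times(0,T]$,
\[
\left\{
\begin{array}{l}
\cR(g(t))\geq-\lambda;\\
|\Rm|(x,t)\leq C_0\e t^{-1};\\
\inj_{g(t)}(x)\geq C_0^{-1}\sqrt t;\\
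\|\Rm(g(t))\|_{L^{n/2}(B_{g(t)}(x,1))}\leq C_0\e.
\end{array}
\right.
\]
\end{thm}

The proof in \cite{CHL} bounds the Hessian of a distance like function in
$L^n_{loc}$ by Moser iteration. This function is used to complete large domains
conformally, and the completed metrics are shown to satisfy the hypotheses of the
pseudolocality theorem of \cite{CCL}, which in turn relies on Wang's localization
of Perelman's entropy. Martens \cite{Martens} removed assumption (i). M.-C.~Lee
and T.-K.~Lee \cite{LL} removed (v) as well, and proved a purely local theorem
for $n\geq3$ under a Sobolev inequality and a volume upper bound, with
$\e+t^{2/n}$ in place of $\e$ in the estimates. They replace the distance like
function by the restarting scheme of Hochard \cite{Hochard} and Simon--Topping
\cite{ST2}. In exchange, they carry an entropy bound through all the restarts,
convert it to a Sobolev inequality at each time, and control the curvature by
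point picking and Moser iteration. See Chau--Martens \cite{CM1,CM2} for results
under a global Sobolev inequality.

In these arguments the entropy has two tasks. It supplies the Sobolev inequality
which absorbs the term $\int|\Rm|^{n/2+1}$ in the evolution of
$\int|\Rm|^{n/2}$, and it prevents collapsing. We do both by elementary means.
If $|\Rm|\leq\a t^{-1}$ with $\a$ small and $u=|\Rm|/\a$, then
\[
F=u^{n/2}(5-tu)
\]
is a subsolution of the heat equation, because the derivative of the explicit
factor $t$ outweighs the reaction term. Hence the curvature concentration stays
small, and volumes change little above the scale $\sqrt t$. Since the curvature
scale $\sqrt{t/\a}$ is much larger than $\sqrt t$, non-collapsing at scale
$\sqrt t$ then improves itself. This gives the following statement, from which
Theorem~\ref{main} follows by inserting one test function in (iii).

\begin{thm}\label{strong}
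Given $n\geq3$ and $V\geq1$, there are $C_0,\sigma,T>0$, depending only on $n,V$,
with the following property. Let $(M^n,g_0)$ be complete, let $0<\e<\sigma$, and
assume that for every $x\in M$,
\begin{enumerate}
\item[(a)] $V^{-1}r^n\leq\Vol_{g_0}B_{g_0}(x,r)\leq Vr^n$ for $r\leq1$;
\item[(b)] $\|\Rm(g_0)\|_{L^{n/2}(B_{g_0}(x,1))}\leq\e$.
\end{enumerate}
Then $g_0$ is the initial metric of a complete Ricci flow $g(t)$, $t\in[0,T]$,
such that on $M\times(0,T]$,
\[
|\Rm|\leq\frac{C_0\e}t,\qquad \inj_{g(t)}\geq\sqrt t,\qquad
\|\Rm(g(t))\|_{L^{n/2}(B_{g(t)}(x,1))}\leq C_0\e.
\]
If $\cR(g_0)\geq-\lambda$ for some $\lambda\geq0$, then $\cR(g(t))\geq-\lambda$.
\end{thm}

Besides textbook material, the proof quotes four general results, each stated
where it is first needed: Perelman's distance estimate, Shi's derivative
estimates, the injectivity radius estimate of Cheeger--Gromov--Taylor, and
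Hochard's local form of Shi's existence theorem. None of them concerns integral
curvature, and no result of \cite{CHL,CCL,Martens,LL} is used.

Several steps adapt known arguments. The restarting scheme is that of
\cite{Hochard,ST2}, applied to this problem earlier in \cite{LL}.
Lemma~\ref{mp} is a version of B.-L.~Chen's localization \cite{Chen}.
Chau--Martens \cite{CM2} bound $\int|\Rm|^p$ by comparison with a Dirichlet heat
solution, as we do, when $\sup|\Rm|$ is integrable in time. The differential
inequality for volumes appears in \cite{LL}, following \cite{Martens}, and the
packing argument in Claim~\ref{c:dist} comes from He \cite{He} and Lee--Tam
\cite{LeeTam}. The function $F$ was suggested by the supersolutions of Weissler
\cite{Weissler} and Robinson--Sier\.z\c{e}ga \cite{RS} for semilinear heat
equations. To our knowledge, the new points are Lemma~\ref{sub} and the way
non-collapsing is propagated without entropy in Theorem~\ref{pseudo}.

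In Section~\ref{sec:sub}, we use $F$ to control curvature concentration and
volume. In Section~\ref{sec:pseudo}, we deduce a pseudolocality theorem for
incomplete flows. Theorems~\ref{strong} and \ref{main} are proved in
Section~\ref{sec:exist}, and Section~\ref{sec:app} records a topological
consequence.

\section{A subsolution and $L^{n/2}_{loc}$ control}\label{sec:sub}

Throughout, $n\geq3$, $p=n/2$, and $C_n$ is a dimensional constant which may
change from line to line. Ricci flows are smooth up to $t=0$ and need not be
complete. We write $\Box=\partial_t-\Delta_{g(t)}$, and denote by $d_t$,
$B_t(x,r)$ and $|E|_t$ the distance, open balls and volume of $g(t)$. Norms of
$\Rm(g(t))$ are taken with respect to $g(t)$. A ball which is relatively compact
in an open subset is the same whether it is computed in that subset or in the
ambient manifold.

We begin with the main observation.

\begin{lma}\label{sub}
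There is $\a_1(n)\in(0,1]$ such that the following holds. Let $g(t)$ be a Ricci
flow with $|\Rm|\leq\a t^{-1}$, where $0<\a\leq\a_1$, and put
\[
u=|\Rm|/\a,\qquad F=u^p(5-tu).
\]
Then $4u^p\leq F\leq5u^p$. Wherever $F>0$, it is smooth and satisfies
\[
\Box F+|\cR|F\leq-\tfrac1{50}F^{1+1/p}.
\]
\end{lma}

\begin{proof}
The first assertion holds because $0\leq tu\leq1$. Regard $F$ as a function of
the two variables $u>0$ and $t$. Then $F_t=-u^{p+1}$ and
$0\leq F_u\leq5pu^{p-1}$. Since $p\geq3/2$,
\[
F_{uu}=pu^{p-2}\big(5(p-1)-(p+1)tu\big)\geq p(4p-6)u^{p-2}\geq0.
\]
The standard inequalities $\Box|\Rm|\leq C_n|\Rm|^2$ and $|\cR|\leq C_n|\Rm|$
read $\Box u\leq C_n\a u^2$ and $|\cR|\leq C_n\a u$. Therefore
\[
\Box F+|\cR|F=F_u\Box u-F_{uu}|\nabla u|^2+F_t+|\cR|F\leq(C_n\a-1)u^{p+1}.
\]
Take $C_n\a_1\leq\frac12$ and note that
$u^{p+1}\geq(F/5)^{1+1/p}\geq\frac1{25}F^{1+1/p}$.
\end{proof}

The negative right hand side makes it easy to localize. We recall the distance
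estimate used to build cutoff functions.

\begin{lma}[{\cite[Lemma 8.3]{Perelman}, \cite[Corollary 3.3]{ST1}}]\label{balls}
There is $\beta(n)\geq1$ such that if $g(t)$ is a Ricci flow on $N^n$ with
$|\Rm|\leq t^{-1}$ and $B_0(x,r)\Subset N$, then
\[
B_t(x,r-\beta\sqrt t)\subset B_0(x,r).
\]
Moreover, $\Box\big(d_t(x,\cdot)+\beta\sqrt t\big)\geq0$ in the barrier sense
wherever $\sqrt t<d_t(x,\cdot)<r-\beta\sqrt t$.
\end{lma}

\begin{lma}\label{mp}
Let $g(t)$, $t\in[0,T]$, be a Ricci flow on $N$ with $|\Rm|\leq t^{-1}$, and let
$B_0(x,r)\Subset N$ with $r\geq4\beta\sqrt T$. Let $h$ be continuous on
$B_0(x,r)\times[0,T]$ with $h(\cdot,0)\leq0$. Suppose that wherever $h>0$, it is
smooth and $\Box h\leq-\mu h^{1+1/q}$, where $\mu,q>0$ are constants. Then
\[
h(x,t)\leq C(q,\mu)\,r^{-2q}\qquad\text{for }t\in[0,T].
\]
\end{lma}

\begin{proof}
Fix a smooth non-increasing function $\eta$ equal to $1$ on $(-\infty,\frac23]$
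and to $0$ on $[\frac34,\infty)$, and let
$\phi=\eta\big((d_t(x,\cdot)+\beta\sqrt t)/r\big)$. Then $\phi\equiv1$ near the
set where $d_t(x,\cdot)\leq\sqrt t$. By Lemma~\ref{balls}, $\phi$ vanishes
outside $B_0(x,\frac34r)$ and satisfies $|\nabla\phi|^2\leq Cr^{-2}$ and
$\Box\phi\leq Cr^{-2}$ in the barrier sense.

If $\phi^{2q}h$ is positive somewhere, it attains a positive maximum at a
positive time. Passing to a barrier, we may assume that $\phi$ is smooth near
that point. There $\nabla\log h=-2q\nabla\log\phi$, and so
\begin{align*}
0\leq\Box\log(\phi^{2q}h)
&=\frac{\Box h}h+2q\frac{\Box\phi}\phi+(4q^2+2q)\frac{|\nabla\phi|^2}{\phi^2}\\
&\leq-\mu h^{1/q}+C(q)r^{-2}\phi^{-2}.
\end{align*}
Thus $\phi^{2q}h\leq C(q,\mu)r^{-2q}$ at the maximum, hence everywhere. Since
$\phi(x,t)=1$, the lemma follows.
\end{proof}

We can now control the curvature concentration. No non-collapsing assumption is
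needed at this stage.

\begin{prop}\label{conc}
After decreasing $\a_1(n)$, the following holds. Let $g(t)$, $t\in[0,T]$, be a
Ricci flow on $N$ with $|\Rm|\leq\a t^{-1}$, and let $B_0(x,3r)\Subset N$ with
$r\geq4\beta\sqrt T$. Suppose that
\[
\|\Rm(g(0))\|_{L^{n/2}(B_0(x,3r))}\leq\e,\qquad 0<\e\leq\a\leq\a_1.
\]
Then for every non-empty open set $E\subset B_0(x,r)$ and every $t\in[0,T]$,
\begin{gather}
\|\Rm(g(t))\|_{L^{n/2}(E)}\leq2\e+C_n\a r^{-2}|E|_t^{2/n},\label{e:conc}\\
\frac12\leq\frac{T+|E|_t^{2/n}}{T+|E|_0^{2/n}}\leq2.\label{e:vol}
\end{gather}
\end{prop}

\begin{proof}
Choose a smooth domain $D$ with $B_0(x,2r)\Subset D\Subset B_0(x,3r)$. The
function $F(\cdot,0)$ is continuous, and its integral over $D$ is at most
$5(\e/\a)^p$. So there is $0\leq w_0\in C_c^\infty(D)$ with $w_0\geq F(\cdot,0)$
on $B_0(x,2r)$ and $\int_Dw_0\dvol_{g(0)}\leq8(\e/\a)^p$. Let $w\geq0$ solve the
linear problem
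\[
\Box w=\cR w\ \text{ on }D\times[0,T],\qquad w|_{\partial D}=0,\qquad
w(\cdot,0)=w_0.
\]
The outward normal derivative of $w$ is non-positive, so
\[
\frac d{dt}\int_Dw\dvol_{g(t)}=\int_D\Delta w\dvol_{g(t)}\leq0.
\]

Let $h=F-w$. Wherever $h>0$ we have $0\leq w<F$, and Lemma~\ref{sub} gives
\[
\Box h\leq\Box F+|\cR|F\leq-\tfrac1{50}h^{1+1/p}.
\]
Applying Lemma~\ref{mp} on $B_0(y,r)$ for each $y\in B_0(x,r)$, we obtain
\[
4u^p\leq F\leq w+C_nr^{-n}\qquad\text{on }B_0(x,r)\times[0,T].
\]
Hence $\int_E|\Rm|^p\dvol_{g(t)}\leq2\e^p+C_n\a^pr^{-n}|E|_t$, which implies
\eqref{e:conc}.

Next let $Y(t)=T+|E|_t^{2/n}$. By H\"older's inequality, \eqref{e:conc}, and the
inequalities $\e\leq\a$ and $T\leq r^2$,
\[
|Y'|\leq|E|_t^{\frac2n-1}\int_E|\cR|\dvol_{g(t)}
\leq C_n\|\Rm(g(t))\|_{L^{n/2}(E)}\leq\frac{C_n\a}T\,Y.
\]
Integrating gives \eqref{e:vol}, provided that $C_n\a_1\leq\log2$.
\end{proof}

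\section{Pseudolocality of Ricci flow}\label{sec:pseudo}

In this section, we show that a curvature bound and a volume bound together
improve themselves. Let $\kappa=4^{-n}\omega_n$, where $\omega_n$ is the volume
of the Euclidean unit ball. We call a Ricci flow on $N\times[0,T]$
\emph{$\a$-controlled} if for all $t\in(0,T]$,
\[
\left\{
\begin{array}{l}
|\Rm(g(t))|\leq\a t^{-1}\ \text{ on }N;\\
|B_t(y,s)|_t\geq\kappa s^n\ \text{ whenever }s\leq\sqrt t\text{ and }
B_t(y,s)\Subset N.
\end{array}
\right.
\]
This property is inherited by open subsets and by shorter time intervals. We
recall two classical estimates.

\begin{lma}[Shi \cite{Shi}; see {\cite[Theorem 13.1]{Hamilton},
\cite[Theorem 14.16]{Chow}}]\label{shi}
Let $g(t)$, $t\in[0,T]$, be a Ricci flow with $|\Rm|\leq Q$ on
$B_0(x,r)\Subset N$. Then
\[
|\nabla\Rm|^2(x,T)\leq C_nQ^2(r^{-2}+T^{-1}+Q).
\]
Moreover, $|\nabla^k\Rm|(x,t)$ is bounded on $[0,T]$ in terms of $n,k,Q,r,T$ and
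$\max_{j\leq k}\sup_{B_0(x,r)}|\nabla^j\Rm(g(0))|$.
\end{lma}

\begin{lma}[Cheeger--Gromov--Taylor {\cite[Section 4]{CGT}}]\label{cgt}
For $v>0$ there is $\iota(n,v)>0$ such that if a ball $B(x,\rho)\Subset N^n$ has
volume at least $v\rho^n$ and $|\Rm|\leq\rho^{-2}$ on it, then
$\inj(x)\geq\iota\rho$.
\end{lma}

\begin{thm}\label{pseudo}
Given $n\geq3$, $V\geq1$ and $\theta\in(0,1)$, there is
$\Lambda(n,V,\theta)\geq6\beta$ such that the following holds for
$0<\a\leq\min\{\a_1,\Lambda^{-2}\}$. Let $g(t)$ be an $\a$-controlled Ricci flow
on $N\times[0,T]$ with $B_0(x,3\Lambda\sqrt T)\Subset N$, and suppose that
\begin{enumerate}
\item[(a)] $V^{-1}r^n\leq|B_0(y,r)|_0\leq Vr^n$ for $y\in B_0(x,\Lambda\sqrt T)$
and $r\leq\Lambda\sqrt T$;
\item[(b)] $\|\Rm(g(0))\|_{L^{n/2}(B_0(x,3\Lambda\sqrt T))}\leq\Lambda^{-3}\a$.
\end{enumerate}
Then $|\Rm|(x,T)\leq\theta\a T^{-1}$ and $\inj_{g(T)}(x)\geq\sqrt T$.
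\end{thm}

\begin{proof}
Rescale so that $T=1$. Proposition~\ref{conc} applies with $r=\Lambda$ and
$\e=\Lambda^{-3}\a$. The constants in the following two claims do not depend on
$\Lambda\geq6\beta$, which is chosen last.

\begin{claim}[Curvature]\label{c:curv}
$|\Rm|(x,1)\leq C_n\a\Lambda^{-1}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $E=B_1(x,\Lambda^{-1})$. By Lemma~\ref{balls}, $E\subset B_0(x,2\beta)$ and
$B_{1/2}(y,1)\subset B_0(x,4\beta)\Subset N$ for $y\in E$. Lemma~\ref{shi} on the
time interval $[\frac12,1]$, with $Q=2\a$, gives $|\nabla\Rm(g(1))|\leq C_n\a$
on $E$. Using \eqref{e:conc} and $|E|_1\geq\kappa\Lambda^{-n}$, we get
\begin{align*}
|\Rm|(x,1)&\leq C_n\a\Lambda^{-1}+|E|_1^{-2/n}\|\Rm(g(1))\|_{L^{n/2}(E)}\\
&\leq C_n\big(\a\Lambda^{-1}+\e\Lambda^2+\a\Lambda^{-2}\big)
\leq C_n\a\Lambda^{-1}.\qedhere
\end{align*}
\end{proof}

\begin{claim}[Distance]\label{c:dist}
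There is $m(n,V)\geq4$ such that $B_0(x,k)\subset B_1(x,mk)$ for every positive
integer $k\leq\Lambda/2$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\gamma$ be a curve in $B_0(x,\Lambda/2)$ of $g(0)$-length at most $1$,
starting at a point $z$. By Lemma~\ref{balls}, all the balls $B_1(y,1)$ with
$y\in\gamma$ lie in $E=B_0(z,3\beta)\subset B_0(x,\Lambda)$. Each has
$g(1)$-volume at least $\kappa$, while $|E|_1\leq C(n,V)$ by (a) and
\eqref{e:vol}. So a maximal disjoint family of them has at most $\ell(n,V)$
members. The concentric balls of radius $2$ cover $\gamma$. Since $\gamma$ is
connected, the $g(1)$-distance between its endpoints is less than $m:=4\ell$.
To conclude, cut a minimizing $g(0)$-geodesic from $x$ to a point of $B_0(x,k)$
into $k$ such curves.
\end{proof}

Let $v=V^{-1}(2m)^{-n}$, let $\iota=\iota(n,v)$ be given by Lemma~\ref{cgt}, and
fix an integer $k\geq\max\{2V,\iota^{-1}\}$. Now choose
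$\Lambda\geq\max\{6\beta,mk\}$ so large that Claim~\ref{c:curv} gives
$|\Rm|(x,1)\leq\theta\a$. By Claim~\ref{c:dist}, \eqref{e:vol} and (a),
\[
|B_1(x,mk)|_1^{2/n}\geq|B_0(x,k)|_1^{2/n}
\geq\tfrac12\big(1+V^{-2/n}k^2\big)-1\geq\tfrac14V^{-2/n}k^2.
\]
In other words, $|B_1(x,mk)|_1\geq v(mk)^n$. This ball lies in
$B_0(x,2\Lambda)\Subset N$, and $|\Rm(g(1))|\leq\a\leq(mk)^{-2}$ on it.
Lemma~\ref{cgt} yields $\inj_{g(1)}(x)\geq\iota mk\geq1$.
\end{proof}

\section{Existence of Ricci flow}\label{sec:exist}

In this section, we construct the flow on large balls by repeatedly doubling its
life-span. Each step uses the following combination of Hochard's completion lemma
\cite[Corollaire IV.1.2]{Hochard} with Shi's existence theorem \cite{Shi}.

\begin{lma}[{see \cite[Proposition 4.2]{LeeTopping}}]\label{local}
There is $\Gamma(n)\geq1$ such that if $(N^n,h_0)$ is a possibly incomplete
manifold with $|\Rm(h_0)|\leq\rho^{-2}$, then there is a Ricci flow $h(t)$ on
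$N\times[0,\Gamma^{-1}\rho^2]$ with $|\Rm|\leq\Gamma\rho^{-2}$ and with
$h(0)=h_0$ on $\{y:B_{h_0}(y,\rho)\Subset N\}$.
\end{lma}

\begin{proof}[Proof of Theorem~\ref{strong}]
Let $\theta=(2\Gamma)^{-1}$, take $\Lambda=\Lambda(n,V,\theta)$ from
Theorem~\ref{pseudo}, and set
\[
T=(3\Lambda)^{-2},\qquad \a=\Lambda^3\e,\qquad
K=3\Lambda+\beta+(\theta\a)^{-1/2}.
\]
We choose $\sigma(n,V)$ so small that $\a\leq\min\{\a_1,\Lambda^{-2}\}$ and that
$\a$ meets the two dimensional smallness conditions in the proof of the next
claim. Fix $x_0\in M$ and write $U_R=B_{g_0}(x_0,R)$.

\begin{claim}[Doubling the life-span]\label{c:ext}
Let $0<S\leq T$ and $R>K\sqrt S$. If there is an $\a$-controlled flow from $g_0$
on $U_R\times[0,S]$, then there is one on $U_{R-K\sqrt S}\times[0,2S]$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $U'=U_{R-3\Lambda\sqrt S}$, $U''=U_{R-K\sqrt S}$ and $\rho^2=S/(\theta\a)$.
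Since $3\Lambda\sqrt S\leq1$, Theorem~\ref{pseudo} applies at every point of $U'$
and gives
\[
|\Rm(g(S))|\leq\rho^{-2},\qquad\inj_{g(S)}\geq\sqrt S\qquad\text{on }U'.
\]
For $y\in U''$, Lemma~\ref{balls} gives
$B_S(y,\rho)\subset B_0(y,\rho+\beta\sqrt S)\Subset U'$. We apply
Lemma~\ref{local} to $(U',g(S))$. As $\Gamma^{-1}\rho^2=2S/\a\geq S$, this extends
the flow on $U''$ to $[0,2S]$, with
\[
|\Rm(g(t))|\leq\Gamma\rho^{-2}=\frac\a{2S}\leq\frac\a t\qquad
\text{for }t\in[S,2S].
\]
The extension is smooth across $t=S$, since the equation expresses all time
derivatives through spatial ones.

It remains to check the volume condition for $t\in[S,2S]$. For $\a$ small, the
curvature bound gives $\frac12g(S)\leq g(t)\leq2g(S)$ on $U''$. If
$s\leq\sqrt t$ and $B_t(y,s)\Subset U''$, then $B_t(y,s)$ contains $B_S(y,s/2)$,
and $s/2<\sqrt S\leq\inj_{g(S)}(y)$. For $\a$ small, G\"unther's volume
comparison shows that $|B_S(y,s/2)|_S\geq\frac12\omega_n(s/2)^n$. Therefore
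\[
|B_t(y,s)|_t\geq2^{-n/2}\cdot\tfrac12\omega_n(s/2)^n\geq\kappa s^n.\qedhere
\]
\end{proof}

Let $R>K$. Lemma~\ref{local}, applied to the relatively compact set $U_{R+2}$
with $\rho$ small, gives a short-time flow from $g_0$ on $U_{R+1}$. Its curvature
is bounded, and small balls centered in $U_R$ have almost Euclidean volume. So it
is $\a$-controlled on $U_R\times[0,2^{-j}T]$ for some large $j$. We apply
Claim~\ref{c:ext} $j$ times. The radius decreases in total by at most
$K\sqrt T\sum_{i\geq1}2^{-i/2}\leq K$, so we obtain an $\a$-controlled flow
$g_R(t)$ from $g_0$ on $U_{R-K}\times[0,T]$.

We now let $R\to\infty$, noting that $K$ does not depend on $R$. If
$B_{g_0}(x,1)\Subset U_{R-K}$, then Lemmas~\ref{sub} and \ref{mp}, with $r=1$ and
$h=F-\sup_{B_{g_0}(x,1)}F(\cdot,0)$, give
\begin{equation}\label{e:chen}
|\Rm(g_R(t))|(x)\leq C_n\Big(1+\sup_{B_{g_0}(x,1)}|\Rm(g_0)|\Big)
\qquad\text{for }t\in[0,T].
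\end{equation}
By Lemma~\ref{shi}, all derivatives of the curvature are then bounded on compact
subsets of $M\times[0,T]$, uniformly in $R$. Since $g_R(0)=g_0$, the
Arzel\`a--Ascoli theorem provides a subsequence converging locally smoothly to an
$\a$-controlled Ricci flow $g(t)$ on $M\times[0,T]$ with $g(0)=g_0$. By
Lemma~\ref{balls}, every $g(t)$-ball is relatively compact, so $g(t)$ is
complete. We have $|\Rm|\leq\Lambda^3\e t^{-1}$ by construction, and
Theorem~\ref{pseudo} on $[0,t]$ gives $\inj_{g(t)}\geq\sqrt t$.

Next, Proposition~\ref{conc} with $r=\frac13$ and $E=B_0(y,\frac13)$ shows that
for all $y\in M$,
\[
\|\Rm(g(t))\|_{L^{n/2}(B_0(y,1/3))}\leq2\e+C(n,V)\a\leq C(n,V)\e.
\]
By (a), a $\frac13$-separated subset of a $g_0$-ball of radius $\frac23$ has at
most $5^nV^2$ points, so such a ball is covered by that many $g_0$-balls of
radius $\frac13$. Since $d_0$ is a length metric, we may iterate and cover
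$B_0(x,\frac43)$ by at most $(5^nV^2)^3$ of them. As
$B_t(x,1)\subset B_0(x,\frac43)$ by Lemma~\ref{balls}, the integral estimate
follows.

Finally, suppose that $\cR(g_0)\geq-\lambda$ with $\lambda\geq0$. Wherever
$h=-\cR-\lambda$ is positive, $\Box h=-2|\Ric|^2\leq-\frac2nh^2$. Lemma~\ref{mp}
with $q=1$ and $r\to\infty$ gives $h\leq0$.
\end{proof}

To deduce Theorem~\ref{main}, recall that $\bar\nu(\Omega,g,\tau)$ is the infimum
of
\[
\int_\Omega\big(4s|\nabla f|^2-f^2\log f^2\big)\dvol_g-\frac n2\log(4\pi s)-n
\]
over $s\in(0,\tau]$ and $0\leq f\in W^{1,2}_0(\Omega)$ with $\|f\|_{L^2}=1$.

\begin{proof}[Proof of Theorem~\ref{main}]
We only need a volume lower bound, which follows as in
\cite[Section 4]{Perelman}. Let $r\leq1$, $B=B_{g_0}(x,r)$,
$\psi=(1-d_{g_0}(x,\cdot)/r)_+$ and $f=\psi/\|\psi\|_{L^2}$. By (ii),
\[
\|\psi\|_{L^2}^2\geq\tfrac14|B_{g_0}(x,r/2)|_0\geq\frac{|B|_0}{4L},
\qquad\text{so}\qquad\|\nabla f\|_{L^2}^2\leq4Lr^{-2}.
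\]
Jensen's inequality gives $-\int f^2\log f^2\dvol_{g_0}\leq\log|B|_0$. Taking
$s=\tau r^2$ in (iii), we find
\[
-A\leq16L\tau+\log|B|_0-\frac n2\log(4\pi\tau r^2).
\]
Together with (ii), this is assumption (a) of Theorem~\ref{strong} with
\[
V=\max\big\{1,\ v_0,\ (4\pi\tau)^{-n/2}e^{A+16L\tau}\big\}.
\]
If $\e>0$, Theorem~\ref{strong} gives all four conclusions. If $\e=0$, then $g_0$
is flat, and after enlarging $C_0$ the static flow satisfies them by
Lemma~\ref{cgt}.
\end{proof}

\section{An application using Ricci flow existence}\label{sec:app}

Arguing as in \cite{CHL}, we obtain a topological gap theorem which assumes no
Sobolev inequality or entropy bound. Compare \cite[Theorem 1.2]{CHL} and
\cite{LL}, where the diffeomorphism type is also treated under such assumptions.

\begin{thm}
Given $n\geq3$ and $V\geq1$, there is $\e(n,V)>0$ such that the following holds.
If $(M^n,g_0)$ is complete, $\|\Rm(g_0)\|_{L^{n/2}(M)}\leq\e$, and
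$V^{-1}r^n\leq\Vol_{g_0}B_{g_0}(x,r)\leq Vr^n$ for all $x\in M$ and $r>0$, then
$M$ is homeomorphic to $\mathbb R^n$.
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{sec:exist}. For $j\in\mathbb N$, apply
Theorem~\ref{strong} to $j^{-2}g_0$ and scale back. This gives a complete flow
$g_j(t)$ from $g_0$ on $[0,j^2T]$ with $|\Rm|\leq\a t^{-1}$ and
$\inj\geq\sqrt t$. Fix $R>0$. The estimate \eqref{e:chen} holds for $g_j$ by the
same proof, so $g_j(T)\leq Cg_0$ on $U_R$ with $C$ independent of $j$. If $\e$ is
small, the curvature bound also gives $g_j(j^2T)\leq j\,g_j(T)$. Hence for large
$j$,
\[
U_R\subset B_{g_j(j^2T)}\big(x_0,R\sqrt{Cj}\big)
\subset B_{g_j(j^2T)}\big(x_0,j\sqrt T\big),
\]
and the last ball is a relatively compact open $n$-cell. Thus $M$ is an
increasing union of open $n$-cells, and any such union is homeomorphic to
$\mathbb R^n$ by Brown's theorem \cite{Brown}.
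\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown} M. Brown, \emph{The monotone union of open $n$-cells is an open
$n$-cell}, Proc. Amer. Math. Soc. 12 (1961), 812--814.

\bibitem{CCL} P.-Y. Chan, E. Chen and M.-C. Lee, \emph{Small curvature
concentration and Ricci flow smoothing}, J. Funct. Anal. 282 (2022), Paper No.
109420.

\bibitem{CHL} P.-Y. Chan, S. Huang and M.-C. Lee, \emph{Manifolds with small
curvature concentration}, Ann. PDE 10 (2024), Paper No. 23; arXiv:2207.07495.

\bibitem{CM1} A. Chau and A. Martens, \emph{Long-time Ricci flow existence and
topological rigidity from manifolds with pinched scale-invariant integral
curvature}, arXiv:2403.02564.

\bibitem{CM2} A. Chau and A. Martens, \emph{A note on Ricci flow from small
curvature concentration and a Morrey-type condition}, arXiv:2603.28976.

\bibitem{Cheeger} J. Cheeger, \emph{Integral bounds on curvature, elliptic
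estimates and rectifiability of singular sets}, Geom. Funct. Anal. 13 (2003),
20--72.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. 82 (2009), 363--382.

\bibitem{Chow} B. Chow et al., \emph{The Ricci flow: techniques and applications.
Part II}, Math. Surveys Monogr. 144, Amer. Math. Soc., 2008.

\bibitem{Hamilton} R. S. Hamilton, \emph{The formation of singularities in the
Ricci flow}, Surveys in Differential Geometry II, Int. Press, 1995, 7--136.

\bibitem{He} F. He, \emph{Existence and applications of Ricci flows via
pseudolocality}, arXiv:1610.01735.

\bibitem{Hochard} R. Hochard, \emph{Th\'eor\`emes d'existence en temps court du
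flot de Ricci pour des vari\'et\'es non-compl\`etes, non-effondr\'ees, \`a
courbure minor\'ee}, Ph.D. thesis, Universit\'e de Bordeaux, 2019.

\bibitem{LL} M.-C. Lee and T.-K. Lee, \emph{Local mollification of metrics with
small curvature concentration}, arXiv:2510.12673.

\bibitem{LeeTam} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles
along Ricci flows}, Canad. J. Math. 74 (2022), 329--348.

\bibitem{LeeTopping} M.-C. Lee and P. M. Topping, \emph{Three-manifolds with
non-negatively pinched Ricci curvature}, arXiv:2204.00504.

\bibitem{Martens} A. Martens, \emph{Removing scalar curvature assumption for
Ricci flow smoothing}, arXiv:2408.11115.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159.

\bibitem{RS} J. C. Robinson and M. Sier\.z\c{e}ga, \emph{Supersolutions for a
class of semilinear heat equations}, arXiv:1111.0258.

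\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian
manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{ST1} M. Simon and P. M. Topping, \emph{Local control on the geometry in
3D Ricci flow}, J. Differential Geom. 122 (2022), 467--518.

\bibitem{ST2} M. Simon and P. M. Topping, \emph{Local mollification of Riemannian
metrics using Ricci flow, and Ricci limit spaces}, Geom. Topol. 25 (2021),
913--948.

\bibitem{Wang} B. Wang, \emph{The local entropy along Ricci flow. Part A: the
no-local-collapsing theorems}, Camb. J. Math. 6 (2018), 267--346.

\bibitem{Weissler} F. B. Weissler, \emph{Existence and non-existence of global
solutions for a semilinear heat equation}, Israel J. Math. 38 (1981), 29--40.

\end{thebibliography}

\end{document}
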